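\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Ranks of obstructions and Fr\"olicher differentials]{Ranks of deformation obstructions and Fr\"olicher differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
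The known forms of the Kodaira principle assume that certain Fr\"olicher differentials vanish, and conclude that obstructions to deformations act trivially on Dolbeault cohomology. We prove a form with no such assumption. On every compact complex manifold, the rank of contraction with an obstruction class is at most the sum of the ranks of an explicit list of Fr\"olicher differentials. When they all vanish, we recover a theorem of Wan and Xia. We construct examples showing that no term of the sum can be omitted or given a smaller coefficient. As an application, we bound from below the dimension of the Kuranishi space of any compact complex manifold with trivial canonical bundle. For threefolds the bound is $b_3/2-1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A first order deformation of a compact complex manifold need not extend to higher order. The Kodaira principle restricts the possible obstructions through their action on the cohomology of the manifold.

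Let $X$ be a connected compact complex manifold of dimension $n$, and write $H^{p,q}=H^{p,q}_{\db}(X)$. An \emph{$N$-th order deformation} of $X$ is a polynomial $\phi=\sum_{j=1}^Nt^j\phi_j$ in one variable, with $\phi_j\in A^{0,1}(X,T^{1,0})$, such that $\db\phi\equiv\frac12[\phi,\phi]$ modulo $t^{N+1}$. It extends to order $N+1$ exactly when its \emph{obstruction}
\[
o=\Bigl[-\frac12\sum_{j=1}^N[\phi_j,\phi_{N+1-j}]\Bigr]\in H^{0,2}_{\db}(X,T^{1,0})
\]
is zero. Contraction with $o$ gives linear maps
\[
\mu_{p,q}(o)\colon H^{p,q}\longrightarrow H^{p-1,q+2}.
\]

Clemens \cite[Theorem~10.1]{Cle05} proved that these maps vanish when $X$ is K\"ahler; see also \cite{Man04,FM06}. Manetti \cite[Corollary~8.8.4]{Man22} replaced the K\"ahler condition by injectivity conditions on the Hodge filtration. The strongest result of this kind known to us is due to Wan and Xia. It involves the differentials $d_r^{p,q}\colon E_r^{p,q}\to E_r^{p+r,q-r+1}$ of the Fr\"olicher spectral sequence, and its three hypotheses can be written as one.

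\begin{thm}[{\cite[Theorem~1.3]{WX25}}]\label{thm:WX}
If $d_r^{p-j,q+j}=0$ for all $r\ge1$ and $0\le j\le r+1$, then $\mu_{p,q}(o)=0$ for every obstruction $o$.
\end{thm}

This paper has three aims.

\smallskip\noindent
(1) We replace Theorem~\ref{thm:WX} by an inequality valid on every compact complex manifold.

\smallskip\noindent
(2) We show that each term of the inequality is needed.

\smallskip\noindent
(3) We estimate the Kuranishi space of an arbitrary manifold with trivial canonical bundle.

\smallskip
Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be any compact complex manifold, and let $o$ be the obstruction of an $N$-th order deformation of $X$.
\begin{itemize}
\item[(i)] For all $p,q$,
\begin{equation}\label{eq:main}
\rk\mu_{p,q}(o)\le\sum_{r=1}^{N}\sum_{j=0}^{r+1}\rk d_r^{p-j,q+j}.
\end{equation}
\item[(ii)] For every $k$ and every set $S$ of integers,
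\[
\sum_{p\in S}\rk\mu_{p,k-p}(o)\le\sum_{r\ge1}\ \sum_{a:\ [a,a+r+1]\cap S\neq\emptyset}\rk d_r^{a,k-a}.
\]
In particular,
\begin{equation}\label{eq:total}
\sum_{p+q=k}\rk\mu_{p,q}(o)\le\sum_{p+q=k}\ \sum_{r\ge1}\rk d_r^{p,q}.
\end{equation}
\end{itemize}
\end{thm}

Part (i) contains Theorem~\ref{thm:WX}, and it shows that only the first $N$ pages matter at order $N$. Corollary~\ref{cor:vanish} gives this vanishing statement for any number of parameters. Part (ii) says that a differential is counted only once, although $d_r^{a,k-a}$ occurs in \eqref{eq:main} for up to $r+2$ values of $p$. This can force $o=0$ where Theorem~\ref{thm:WX} gives no information. For instance, Wan and Xia point out that their criterion does not apply to the Iwasawa manifold \cite[Section~5]{WX25}. Its classical unobstructedness follows from \eqref{eq:total} by counting dimensions (Example~\ref{ex:Iwasawa}).

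The bound \eqref{eq:main} is optimal term by term.

\begin{thm}\label{thm:sharp}
Let $r\ge1$, $0\le j\le r+1$ and $\nu\ge2r+6$. There are a compact complex manifold with trivial canonical bundle, a bidegree $(p,q)$, and an $r$-th order deformation with obstruction $o$, such that
\[
\rk\mu_{p,q}(o)=\rk d_r^{p-j,q+j}=\nu,
\]
while $d_{r'}^{p-j',q+j'}=0$ for all $(r',j')\ne(r,j)$ with $r'\geq1$ and $0\le j'\le r'+1$.
\end{thm}

In particular, no pair $(r,j)$ can be deleted from the hypothesis of Theorem~\ref{thm:WX}.

\medskip

Suppose now that the canonical bundle $K_X$ is trivial. If $X$ is K\"ahler, its Kuranishi space $\Kur(X)$ is smooth by the Bogomolov--Tian--Todorov theorem \cite{Tia87,Tod89}. The same holds under $E_1$-degeneration \cite{KKP08,ACRT18} or weak forms of the $\partial\db$-lemma \cite{Pop19}. See \cite{Got04} for a related criterion for $SL_n(\C)$-structures, and \cite{Zha26} for a recent extension to pairs. Let
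\[
\rho(X)=\sum_{r\ge1}\bigl(\rk d_r^{n-r,r}+\rk d_r^{n-r-1,r+1}\bigr)
\]
be the total rank of the differentials that land in bidegree $(n,1)$ or $(n-1,2)$. In this notation, the criterion of Wan and Xia reads as follows.

\begin{thm}[{\cite[Theorem~1.5]{WX25}}]\label{thm:WXCY}
If $K_X$ is trivial and $\rho(X)=0$, then $\Kur(X)$ is smooth.
\end{thm}

We extend it to all values of $\rho(X)$.

\begin{thm}\label{thm:CY}
Let $X$ be any compact complex $n$-fold with trivial canonical bundle. Then
\[
h^{n-1,1}-\rho(X)\le\dim\Kur(X)\le h^{n-1,1}.
\]
\end{thm}

In dimension three this gives a purely topological lower bound.

\begin{cor}\label{cor:three}
Every compact complex threefold with trivial canonical bundle satisfies
\[
\dim\Kur(X)\ge\tfrac12b_3(X)-1.
\]
\end{cor}

Equality holds in the K\"ahler case, and also for an obstructed threefold (Example~\ref{ex:three}). We show in addition that Theorem~\ref{thm:WXCY} fails if one omits the vanishing of $d_1^{n-1,1}$, or of any one of the $d_r^{n-r-1,r+1}$. We do not decide the same question for $d_r^{n-r,r}$ with $r\ge2$. Nor do we know whether the sum in Theorem~\ref{thm:main}(ii) can be restricted to $r\le N$.

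As in \cite{Cle05,FM06,LRY15,WX25}, the proofs start from the conjugation of $d$ by $e^{i_\phi}$. We transfer this conjugation to a finite-dimensional complex, where it becomes a statement about ranks of matrices. Part (ii) uses a variant of the Rees degeneration, for which see \cite{Mla26}. The examples build on the zigzags of Bigalke and Rollenske \cite{BR14} and on the suspension construction underlying Nakamura's solvmanifolds \cite{Nak75}.

Section~\ref{sec:FSS} describes the Fr\"olicher differentials by a single finite matrix, and Section~\ref{sec:def} deforms that matrix. Theorems~\ref{thm:main} and~\ref{thm:CY} are proved in Section~\ref{sec:obs}. Section~\ref{sec:ex} contains the proof of Theorem~\ref{thm:sharp} and the examples concerning Theorem~\ref{thm:WXCY}.

\section{Fr\"olicher spectral sequence and a finite model}\label{sec:FSS}

This section collects standard facts in the form we need. Write $A=\bigoplus A^{p,q}(X)$ and $F^aA=\bigoplus_{p\ge a}A^{p,*}(X)$. Fix a total degree $k$. Let $Z_r^a\subset H^{a,k-a}$ consist of the classes of the $(a,k-a)$-components of those $x\in F^aA^k$ for which $dx\in F^{a+r}A^{k+1}$. Then
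\begin{equation}\label{eq:Z}
\rk d_r^{a,k-a}=\dim Z_r^a/Z_{r+1}^a.
\end{equation}

\begin{defn}
We say that $X$ has $\rk d_r^{a,k-a}$ \emph{arrows} $a\to a+r$ in degree $k$, and we call $r$ their \emph{length}. An arrow $a\to b$ \emph{covers} $p$ if $a\le p\le b+1$. The total number of arrows in degree $k$ is denoted by $\rho_k$.
\end{defn}

We use the same terms for other double complexes. The right side of \eqref{eq:main} counts the arrows in degree $p+q$ that cover $p$ and have length at most $N$. Convergence of the spectral sequence gives
\begin{equation}\label{eq:defect}
\sum_{p+q=k}h^{p,q}-b_k=\rho_{k-1}+\rho_k.
\end{equation}
By Serre and Poincar\'e duality, the left side is unchanged under $k\mapsto2n-k$. Since $\rho_{-1}=\rho_{2n}=0$, induction gives $\rho_k=\rho_{2n-1-k}$. Hence
\begin{equation}\label{eq:middle}
2\rho_n=\sum_{p+q=n}h^{p,q}-b_n.
\end{equation}

Choose a Hermitian metric, and identify $\cH^k=\bigoplus_{p+q=k}H^{p,q}$ with the space of $\db$-harmonic $k$-forms. Let $\iota\colon\cH\to A$ be the inclusion, $\pi\colon A\to\cH$ the harmonic projection, and $h=\db^*G$, where $G$ is the Green operator. These operators preserve the holomorphic degree $p$, and
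\[
\db h+h\db=1-\iota\pi,\qquad\pi\iota=1,\qquad h\iota=0,\qquad\pi h=0,\qquad h^2=0.
\]

Throughout, $(R,\m)$ is a complete Noetherian local $\C$-algebra with residue field $\C$. For a vector space $V$ we put $V_R=\varprojlim V\otimes R/\m^l$. We use the following case of the homological perturbation lemma; see \cite{Cra04}.

\begin{lemma}\label{lem:HPL}
Let $\delta$ be an $R$-linear operator of degree one on $A_R$, with $(\db+\delta)^2=0$ and $\delta\equiv\partial$ modulo $\m$. Put
\[
D_\delta=\sum_{l\ge0}(-1)^l\pi\delta(h\delta)^l\iota,\qquad
\iota_\delta=(1+h\delta)^{-1}\iota,\qquad
\pi_\delta=\pi(1+\delta h)^{-1}.
\]
Then $D_\delta^2=0$, the maps $\iota_\delta$ and $\pi_\delta$ are chain maps between $(\cH_R,D_\delta)$ and $(A_R,\db+\delta)$, and $\pi_\delta\iota_\delta=1$.
\end{lemma}

The geometric series converge $\m$-adically, because $h\partial$ and $\partial h$ raise $p$ and are therefore nilpotent. For $\delta=\partial$ we write $D_0,\iota_0,\pi_0$. These maps preserve $F$, and $D_0F^a\subset F^{a+1}$. The map $\iota_0$ induces an isomorphism on $E_1$, hence on every later page. So $(\cH,D_0,F)$ computes the Fr\"olicher spectral sequence.

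The next lemma is the usual normal form for a filtered differential; compare \cite{Bar94,Ste21}. A basis is \emph{adapted} to a filtration if each step is spanned by a subset of the basis. A vector in $F^a\setminus F^{a+1}$ has \emph{level} $a$.

\begin{lemma}\label{lem:normal}
There are bases of $\cH^k$ and $\cH^{k+1}$, adapted to $F$, in which
\[
D_0|_{\cH^k}=\sum_ey_e\otimes x_e^*.
\]
Here $e$ runs over the arrows in degree $k$, the $x_e$ and $y_e$ are distinct basis vectors, and stars denote the dual bases. If $e$ is an arrow $a\to b$, then $x_e$ has level $a$ and $y_e$ has level $b$. In particular, $x_e^*$ vanishes on $F^{a+1}$ and $y_e^*$ vanishes on $F^{b+1}$.
\end{lemma}

\begin{proof}
Two filtrations of a finite-dimensional space have a common adapted basis. Choose such a basis $\{y_e\}$ of $D_0\cH^k$ for the filtrations $D_0F^a\cH^k$ and $F^b\cap D_0\cH^k$. Lift each $y_e$ to a vector $x_e$ of the largest possible level. Together with an adapted basis of $\ker D_0$, the $x_e$ form an adapted basis of $\cH^k$. Extend $\{y_e\}$ to an adapted basis of $\cH^{k+1}$. By \eqref{eq:Z}, applied to $(\cH,D_0)$, the number of pairs $(x_e,y_e)$ of levels $(a,a+r)$ is $\rk d_r^{a,k-a}$.
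\end{proof}

\section{Deformations of the finite model}\label{sec:def}

Let $\phi\in A^{0,1}(X,T^{1,0})_R$ have coefficients in $\m$. We do not assume that $\phi$ is integrable. Put $\omega=\db\phi-\frac12[\phi,\phi]$. By \cite[Theorem~3.4]{LRY15},
\begin{equation}\label{eq:conj}
e^{-i_\phi}\,d\,e^{i_\phi}=\db+\delta,\qquad\delta=\partial+[\partial,i_\phi]+i_\omega.
\end{equation}
The three summands of $\delta$ change the holomorphic degree by $1$, $0$ and $-1$. The left side of \eqref{eq:conj} has square zero, so Lemma~\ref{lem:HPL} applies. We write $D_\phi$ and $\iota_\phi$ for the resulting maps.

\begin{lemma}\label{lem:gauge}
There is a degree-preserving automorphism $g$ of $\cH_R$, with $g\equiv1$ modulo $\m$, such that $D_\phi=g^{-1}D_0g$ and
\begin{equation}\label{eq:trans}
g^{\pm1}(F^a\cH_R)\subset\sum_{l\ge0}\m^lF^{a-l}\cH_R\qquad\text{for all }a.
\end{equation}
\end{lemma}

\begin{proof}
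Put $g=\pi_0e^{i_\phi}\iota_\phi$. This is a composition of chain maps
\[
(\cH_R,D_\phi)\to(A_R,\db+\delta)\to(A_R,d)\to(\cH_R,D_0).
\]
Modulo $\m$ it equals $\pi_0\iota_0=1$, so it is invertible.

Consider the operators whose component lowering the holomorphic degree by $l$ has coefficients in $\m^l$, for every $l\geq 0$. This class is closed under products and convergent sums. It contains $h,\iota,\pi,\partial,i_\phi$ and $i_\omega$. Hence it contains $g$ and $g^{-1}=\sum_{l\geq0}(1-g)^l$.
\end{proof}

Now suppose that $\omega$ has coefficients in an ideal $J\subset\m$ with $\m J=0$. By the Jacobi identity, $\db\omega=-[\omega,\phi]=0$. The class
\[
[\omega]\in H^{0,2}_{\db}(X,T^{1,0})\otimes J
\]
is the obstruction to lifting $\phi$ from a deformation over $R/J$ to a deformation over $R$. Write $\mu=\bigoplus\mu_{p,q}$.

\begin{lemma}\label{lem:lower}
In this situation, $D_\phi-\mu([\omega])$ preserves the filtration $F$.
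\end{lemma}

\begin{proof}
Expand $D_\phi$ into products of the three summands of $\delta$, separated by $h$. A product without $i_\omega$ preserves $F$. A product containing $i_\omega$ together with $[\partial,i_\phi]$ or a second $i_\omega$ is zero, since $\m J=0$. A product containing $i_\omega$ once and $\partial$ at least once preserves $F$. The only remaining term is $\pi i_\omega\iota=\mu([\omega])$.
\end{proof}

\section{Obstructions and the ranks of cohomology contractions}\label{sec:obs}

In this section we compare the two descriptions of $D_\phi$ given by Lemmas~\ref{lem:gauge} and~\ref{lem:lower}.

\subsection{Factorization of the contraction map}

\begin{thm}\label{thm:factor}
Suppose that $\omega$ has coefficients in an ideal $J\subset\m$ with $\m J=0$. Then
\begin{equation}\label{eq:factor}
\mu_{p,q}([\omega])=\sum_ev_e\otimes\lambda_e\qquad\text{in }\Hom(H^{p,q},H^{p-1,q+2})\otimes R,
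\end{equation}
where $e$ runs over the arrows $a\to b$ in degree $p+q$ that cover $p$, and
\[
v_e\in H^{p-1,q+2}\otimes\m^{b+1-p},\qquad\lambda_e\in(H^{p,q})^*\otimes\m^{p-a}.
\]
In particular, an arrow of length $r$ contributes a term with coefficients in $\m^{r+1}$.
\end{thm}

\begin{proof}
Let $k=p+q$. By Lemmas~\ref{lem:normal} and~\ref{lem:gauge},
\begin{equation}\label{eq:allarrows}
D_\phi|_{\cH^k_R}=\sum_e(g^{-1}y_e)\otimes(x_e^*g),
\end{equation}
summed over all arrows in degree $k$. The arrows not covering $p$ form two sets: $E^+$, where $a\ge p+1$, and $E^-$, where $b\le p-2$. We eliminate both.

The matrix $(x_e^*(gx_{e'}))_{e,e'\in E^+}$ is the identity modulo $\m$, so it is invertible. Hence there is an $R$-linear map
\[
L\colon H^{p,q}_R\to\cH_R^k,\qquad L\alpha=\alpha+\sum_{e\in E^+}c_e(\alpha)x_e,
\]
with $x_e^*gL=0$ for all $e\in E^+$. Note that $L\alpha-\alpha\in F^{p+1}$.

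The matrix $(y_e^*(g^{-1}y_{e'}))_{e,e'\in E^-}$ is invertible for the same reason. Let $\mathrm{pr}$ be the projection of $\cH_R^{k+1}$ onto $H_R^{p-1,q+2}$. We can choose $c'_e\in H_R^{p-1,q+2}$ so that
\[
Q=\mathrm{pr}+\sum_{e\in E^-}c'_e\otimes y_e^*
\]
satisfies $Qg^{-1}y_e=0$ for all $e\in E^-$. On $F^{p-1}$ we have $Q=\mathrm{pr}$.

By Lemma~\ref{lem:lower}, $D_\phi L\alpha\equiv\mu_{p,q}([\omega])\alpha$ modulo $F^p$. Therefore $QD_\phi L=\mu_{p,q}([\omega])$. Inserting \eqref{eq:allarrows} gives \eqref{eq:factor}, with $v_e=Qg^{-1}y_e$ and $\lambda_e=x_e^*gL$.

Finally, $y_e\in F^b$ and $Q$ kills $F^p$, so \eqref{eq:trans} shows that $v_e$ has coefficients in $\m^{b+1-p}$. Likewise $L$ takes values in $F^p$ and $x_e^*$ kills $F^{a+1}$, so $\lambda_e$ has coefficients in $\m^{p-a}$.
\end{proof}

\begin{cor}\label{cor:vanish}
Suppose in addition that $\m^{N+2}=0$, and that $d_r^{p-j,q+j}=0$ for $1\le r\le N$ and $0\le j\le r+1$. Then $\mu_{p,q}([\omega])=0$.
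\end{cor}

\begin{proof}
Every arrow in \eqref{eq:factor} has length at least $N+1$, so its term has coefficients in $\m^{N+2}$.
\end{proof}

\subsection{The rank inequalities}

For an $N$-th order deformation we have $\omega=t^{N+1}\omega_0+O(t^{N+2})$, with $[\omega_0]=o$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Apply Theorem~\ref{thm:factor} with $R=\C[t]/(t^{N+2})$ and $J=(t^{N+1})$. Arrows of length greater than $N$ contribute zero. So the image of $t^{N+1}\mu_{p,q}(o)$ lies in an $R$-module generated by $c$ elements, where $c$ is the right side of \eqref{eq:main}. Since $R$ is a quotient of a principal ideal domain, this image is itself generated by at most $c$ elements. It is isomorphic to $(R/\m)^{\rk\mu_{p,q}(o)}$, so $\rk\mu_{p,q}(o)\le c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We may assume $S\subset[1,n]$. Take $R=\C[[t]]$. By Lemma~\ref{lem:gauge}, the map $D_\phi\colon\cH_R^k\to\cH_R^{k+1}$ has rank $\rho_k$ over $\C((t))$.

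\smallskip\noindent
\textbf{Step 1: rescaling.} Let $\Theta$ act on forms of holomorphic degree $p$ as multiplication by $t^{(N+1)\,\#(S\cap[0,p])}$. It commutes with $h,\iota,\pi$ and $[\partial,i_\phi]$. Consider the two maps
\[
\partial\colon A^{p-1,*}\to A^{p,*},\qquad i_\omega\colon A^{p,*}\to A^{p-1,*}.
\]
If $p\in S$, conjugation by $\Theta$ multiplies the first by $t^{N+1}$ and the second by $t^{-N-1}$. If $p\notin S$, it leaves both unchanged. So $\Theta\delta\Theta^{-1}$ has no pole at $t=0$. Its value $\delta_S$ at $t=0$ consists of the maps
\[
i_{\omega_0}\colon A^{p,*}\to A^{p-1,*}\quad(p\in S),\qquad
\partial\colon A^{p-1,*}\to A^{p,*}\quad(p\notin S).
\]
It follows that $\Theta D_\phi\Theta^{-1}$ has no pole either. Its value at $t=0$ is the finite sum
\[
M=\sum_l(-1)^l\pi\delta_S(h\delta_S)^l\iota\colon\cH^k\to\cH^{k+1}.
\]
Rank cannot increase under specialization, so $\rk M\le\rho_k$.

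\smallskip\noindent
\textbf{Step 2: the shape of $M$.} Between degrees $p-1$ and $p$, the operator $\delta_S$ moves in only one direction. So every nonzero product in $M$, going from holomorphic degree $a$ to holomorphic degree $b$, is of one of two kinds:
\begin{itemize}
\item ascending: it uses only $\partial$, with $a<b$ and $[a+1,b]\cap S=\emptyset$;
\item descending: it uses only $i_{\omega_0}$, with $b<a$ and $[b+1,a]\subset S$.
\end{itemize}
Give the source $H^{a,k-a}$ the index $a$, and the target $H^{b,k+1-b}$ the index $b+1$. Divide $[0,n+1]$ into maximal intervals that are contained in $S$ or disjoint from $S$. Descending products stay within one interval, and ascending products increase the index. Hence $M$ is block triangular, and $\rk M\ge\sum_I\rk M_I$, where $M_I$ is the diagonal block of the interval $I$.

\smallskip\noindent
\textbf{Step 3: the diagonal blocks.} If $I\subset S$, then $M_I$ contains only descending products. It is triangular with diagonal entries $\mu_{p,k-p}(o)$, so
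\[
\rk M_I\ge\sum_{p\in I}\rk\mu_{p,k-p}(o).
\]
If $I=[l,u]$ is disjoint from $S$, then $M_I$ is the corresponding block of $D_0$. Since $D_0$ strictly raises the holomorphic degree, this block has the same rank as
\[
D_0\colon F^l\cH^k\to\cH^{k+1}/F^u\cH^{k+1}.
\]
By Lemma~\ref{lem:normal}, that rank is the number of arrows $a\to b$ with $[a,b+1]\subset I$. Adding up, we obtain
\[
\rho_k\ge\sum_{p\in S}\rk\mu_{p,k-p}(o)+\#\{\text{arrows covering no element of }S\}.
\]
This is the assertion.
\end{proof}

\begin{ex}\label{ex:Iwasawa}
Let $X$ be the Iwasawa manifold, and let $\mathfrak g$ be its three-dimensional space of holomorphic vector fields. The tangent bundle is trivial, so $H^{p,q}=\Lambda^p\mathfrak g^*\otimes H^{0,q}$. Moreover $h^{0,1}=h^{0,2}=2$, $b_1=4$ and $b_2=8$; see \cite{Nak75}. Since $\rho_0=0$, formula \eqref{eq:defect} gives $\rho_1=1$ and $\rho_2=2$.

Let $o\in\mathfrak g\otimes H^{0,2}$ be nonzero. Contraction with a nonzero vector has rank two on $\Lambda^2\mathfrak g^*$, so $\rk\mu_{2,0}(o)\ge2$. The pairing $H^{0,1}\times H^{0,2}\to H^{0,3}$ is perfect, so $\rk\mu_{1,1}(o)\ge1$. As $2+1>\rho_2$, inequality \eqref{eq:total} shows that $o$ is not an obstruction. This recovers Nakamura's theorem that $X$ is unobstructed.

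Here $d_1^{1,q}\neq0$ for $0\le q\le3$, and these arrows cover $p=1,2,3$. So the hypothesis of Theorem~\ref{thm:WX} fails in every bidegree in which $\mu_{p,q}\ne0$.
\end{ex}

\subsection{Manifolds with trivial canonical bundle}

We recall Kuranishi's construction \cite{Kur65}, using $h$ and $\pi$ also for $T^{1,0}$-valued forms. Let $\eta_1,\dots,\eta_m$ be a harmonic basis of $H^{0,1}_{\db}(X,T^{1,0})$, and let $P=\C[[t_1,\dots,t_m]]$, with maximal ideal $\m$. Define $\phi$ and $\kappa$ by
\[
\phi=\sum t_i\eta_i+\tfrac12h[\phi,\phi],\qquad\kappa=\pi[\phi,\phi].
\]
The completed local ring of $\Kur(X)$ is $P/I$, where $I$ is generated by the components of $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Let $\Omega$ be a holomorphic volume form. Contraction with $\Omega$ identifies $H^{0,q}_{\db}(X,T^{1,0})$ with $H^{n-1,q}$. Thus $m=h^{n-1,1}$, which gives the upper bound.

The Jacobi identity gives $\db[\phi,\phi]=2[\omega,\phi]$, and hence
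\[
\omega=\tfrac12(\db h-1)[\phi,\phi]=-\tfrac12\kappa-h[\omega,\phi].
\]
Iterating, we see that $\omega\equiv-\frac12\kappa$ modulo $\m I$. So Theorem~\ref{thm:factor} applies with $R=P/\m I$, $J=I/\m I$ and $(p,q)=(n,0)$. It gives
\[
-\tfrac12[i_\kappa\Omega]=\sum_e\lambda_e(\Omega)\,v_e\qquad\text{in }H^{n-1,2}\otimes R.
\]
The sum runs over the $\rho(X)$ arrows in degree $n$ that cover $n$. Each of them starts at some $a\le n-1$, so $\lambda_e(\Omega)$ lifts to an element $f_e\in\m$.

Let $K\subset P$ be the ideal generated by the $f_e$. The components of $[i_\kappa\Omega]$ generate $I$, so $I\subset K+\m I$. Nakayama's lemma gives $I\subset K$. By Krull's height theorem,
\[
\dim P/I\ge\dim P/K\ge m-\rho(X).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
We have $h^{3,0}=h^{0,3}=1$ and $h^{2,1}=h^{1,2}$. So \eqref{eq:middle} gives $\rho(X)\le\rho_3=h^{2,1}+1-b_3/2$. Now apply Theorem~\ref{thm:CY}.
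\end{proof}

\section{Deformations of suspensions of nilmanifolds}\label{sec:ex}

In this section we prove Theorem~\ref{thm:sharp}. We produce the required arrow in one weight space of the invariant forms on a nilmanifold. A suspension over an elliptic curve then removes the other weight spaces in the relevant degree. Wedge signs are omitted.

\subsection{Suspensions and weighted models}

A bigraded subcomplex of forms \emph{computes Dolbeault cohomology} if its inclusion is an isomorphism on $\db$-cohomology. It then computes the whole Fr\"olicher spectral sequence.

\begin{lemma}\label{lem:susp}
Let $\gamma$ be an automorphism of a compact complex manifold $Y$. Let $C\subset A^{*,*}(Y)$ be a finite-dimensional $\gamma^*$-stable subcomplex that computes Dolbeault cohomology, and suppose that $\gamma^*|_C$ is diagonalizable. For $\tau\in\C^*$ with $|\tau|\ne1$, let $X$ be the quotient of $Y\times\C^*$ by $(y,\zeta)\mapsto(\gamma y,\tau\zeta)$, and put $\theta=d\zeta/\zeta$. Then
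\[
\Lambda(\theta,\bar\theta)\otimes\bigoplus_{l\in\Z}\zeta^{-l}\ker(\gamma^*|_C-\tau^l)
\]
computes the Dolbeault cohomology of $X$.
\end{lemma}

\begin{proof}
The manifold $X$ is a fibre bundle over the elliptic curve $E=\C^*/\tau^\Z$, and $\Omega_X^p=\Omega^p_{X/E}\oplus\theta\,\Omega^{p-1}_{X/E}$. The $q$-th direct image of $\Omega^p_{X/E}$ is the flat bundle defined by the action of $\gamma^*$ on $H^{p,q}_{\db}(Y)$. It is a sum of line bundles of degree zero.

The line bundle of an eigenvector $\alpha$ is trivial exactly when its eigenvalue is some $\tau^l$. In that case its $H^0$ and $H^1$ are generated by $\zeta^{-l}\alpha$ and $\bar\theta\,\zeta^{-l}\alpha$. Otherwise it has no cohomology. The Leray spectral sequence degenerates because $E$ is a curve, and the lemma follows.
\end{proof}

\begin{defn}
A \emph{weighted model} is an exterior algebra $\Lambda V$ on finitely many generators, with a differential $d=\partial+\db$ that is a derivation, subject to the following conditions. Each generator has type $(1,0)$ or $(0,1)$, and a weight in a fixed lattice. The differential preserves weights, and it sends each generator to an integer combination of products of two closed generators. We write $(\Lambda V)_\chi$ for the subcomplex of weight $\chi$.
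\end{defn}

Let $\phi=\sum_{j=1}^Nt^j\phi_j$, where the maps $\phi_j\colon V^{1,0}\to V^{0,1}$ preserve weights. For $v\in V^{1,0}$ put
\begin{equation}\label{eq:rule}
i_\omega v=\bigl(e^{-i_\phi}d(v+\phi v)\bigr)^{0,2}.
\end{equation}
That is, in $d(v+\phi v)$ one replaces every generator $v'$ of type $(1,0)$ by $-\phi v'$. On a manifold, \eqref{eq:rule} is the $(0,2)$-component of \eqref{eq:conj} applied to $v$. We call $\phi$ an \emph{$N$-th order deformation of the model} if \eqref{eq:rule} is divisible by $t^{N+1}$ for all $v$. The coefficient of $t^{N+1}$ then extends to a derivation $i_{\omega_0}$ of $\Lambda V$ that kills $V^{0,1}$.

\begin{prop}\label{prop:realize}
For every weighted model and every $\nu\ge2$, there is a compact complex manifold $X_\nu(V)$ with trivial canonical bundle whose Dolbeault cohomology is computed by
\begin{equation}\label{eq:model}
\Lambda(\theta,\bar\theta)\otimes\bigoplus_{\chi,\chi'}(\Lambda V)_\chi^{\otimes\nu}\otimes\overline{(\Lambda V)_{\chi'}}^{\,\otimes\nu}.
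\end{equation}
Here $\theta$ is closed of type $(1,0)$, and conjugation reverses bidegrees. An $N$-th order deformation of the model induces one of $X_\nu(V)$. Its obstruction acts on \eqref{eq:model} as the sum of the operators $i_{\omega_0}$ on the $\nu$ factors $(\Lambda V)_\chi$.
\end{prop}

\begin{proof}
Compose the weights with a homomorphism to $\Z$ that is injective on the finite set of weights of monomials. We may thus assume that all weights are integers.

\smallskip\noindent
\textbf{Step 1: a generic unit.} Let $\mathbb T=\{z\in(\C^*)^\nu:\prod z_i=1\}$. A character $\prod z_i^{k_i}(z'_i)^{k'_i}$ of the torus $\mathbb T^2$ is trivial exactly when all $k_i$ are equal and all $k'_i$ are equal. Consider the nontrivial characters whose exponents are weights of monomials, together with the characters $z_i/z_j$ for $i\ne j$. The union $Z$ of their kernels is a proper Zariski closed subset of $\mathbb T^2$.

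Taking the coefficients of $\prod(T-z_i)$ and $\prod(T-z_i')$ gives a finite map $\mathbb T^2\to\C^{\nu-1}\times\C^{\nu-1}$. The points $(c,\bar c)$ with $c\in\Z[\sqrt{-1}]^{\nu-1}$ are Zariski dense, so one of them avoids the image of $Z$. We obtain a monic polynomial $\Phi\in\Z[\sqrt{-1}][T]$ of degree $\nu$ whose roots $z$ satisfy $(z,\bar z)\in\mathbb T^2\setminus Z$.

Put $\mathcal O=\Z[\sqrt{-1}][T]/(\Phi)$. The class $\xi$ of $T$ is a unit. Let $\sigma$ range over the $\nu$ homomorphisms $\mathcal O\to\C$ that fix $\sqrt{-1}$.

\smallskip\noindent
\textbf{Step 2: the nilmanifold.} Let $\mathfrak n$ be the two-step nilpotent Lie ring over $\Z$ dual to $(V,d)$. Give $\mathfrak n\otimes\mathcal O\otimes\mathbb R$ the group law $x\cdot y=x+y+\frac12[x,y]$, and let $Y$ be its quotient by the lattice $2(\mathfrak n\otimes\mathcal O)$. The complex of invariant forms is
\[
C=(\Lambda V)^{\otimes\nu}\otimes\overline{\Lambda V}^{\,\otimes\nu},
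\]
with generators $v^\sigma$ and $\overline{v^\sigma}$.

Declare $v^\sigma$ to have the type of $v$. This almost complex structure is integrable, since $d=\partial+\db$. It is rational, since it multiplies each coordinate by $\pm\sqrt{-1}$. By a theorem of Console and Fino \cite{CF01}, invariant forms compute the Dolbeault cohomology of a nilmanifold with rational invariant complex structure.

\smallskip\noindent
\textbf{Step 3: the suspension.} Multiplying each coordinate of weight $l$ by $\xi^l$ defines a holomorphic automorphism $\gamma$ of $Y$. If $v$ has weight $l$, then $\gamma^*v^\sigma=\sigma(\xi)^lv^\sigma$. By Step 1, the $\gamma^*$-invariant part of $C$ is the direct sum in \eqref{eq:model}. Define $X_\nu(V)$ by Lemma~\ref{lem:susp}, with $\tau$ transcendental. The eigenvalues of $\gamma^*$ are algebraic, so only invariant forms contribute. This gives \eqref{eq:model}.

The product of $\theta$ and all $(1,0)$-generators of $C$ is $\gamma^*$-invariant. It is holomorphic, because no generator occurs in its own differential. So the canonical bundle is trivial.

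Finally, send $v^\sigma$ to $(\phi v)^\sigma$ for $v\in V^{1,0}$, and send $\theta$ and the other $(1,0)$-generators to zero. This Beltrami differential is $\gamma$-invariant, since $\phi$ preserves weights. It descends to $X_\nu(V)$, and \eqref{eq:rule} gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:reduce}
Put $s=r+1$. Suppose that a weighted model, a weight $\chi$ and an integer $p_0$ have the following properties.
\begin{itemize}
\item[(a)] The only monomial of weight zero is $1$, and $W=(\Lambda V)_\chi$ lies in degrees $s$ and $s+1$.
\item[(b)] Exactly one arrow of $W$ covers $p_0$, and it is an arrow $p_0-j\to p_0-j+r$.
\item[(c)] For some $r$-th order deformation of the model, $i_{\omega_0}$ is nonzero on $H_{\db}^{p_0,s-p_0}(W)$.
\end{itemize}
Then Theorem~\ref{thm:sharp} holds for $(r,j)$.
\end{lemma}

\begin{proof}
Put $M=s+3$ and $k=M+s=2r+5$. Form $V'$ by adjoining closed generators $w_1,\dots,w_M$ of type $(1,0)$. Give $w_1,\dots,w_{M-1}$ new independent weights, and choose the weight of $w_M$ so that $w=w_1\cdots w_M$ has weight $-\chi$. A monomial of weight zero contains all of the $w_i$ or none of them. Hence $(\Lambda V')_0=\C\oplus wW$.

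Let $X=X_\nu(V')$ with $\nu>k$. The summands of \eqref{eq:model} indexed by a nonzero pair of weights lie in degrees at least $\nu$. So \eqref{eq:model} is the direct sum of $\nu$ copies of $wW$, their $\nu$ conjugates, and a complex that is zero in degree $k$.

Take $p=M+p_0$ and $q=s-p_0$. The conjugate copies have holomorphic degree at most $s+1\le p-2$, so none of their arrows covers $p$. By (b), exactly $\nu$ arrows of $X$ in degree $k$ cover $p$, and all of them are arrows $p-j\to p-j+r$. By (c), the induced obstruction satisfies $\rk\mu_{p,q}(o)\ge\nu$. Equality follows from \eqref{eq:main}.
\end{proof}

\subsection{Sharpness of the rank inequality}

The two models below have closed generators $x_i$ of type $(1,0)$ and $y_i$ of type $(0,1)$, both of weight $e_i$. Here $e_0,e_1,\dots$ is a basis of the weight lattice. A \emph{word} is a product containing exactly one of $x_i,y_i$ for each index $i$. A word \emph{omitting $l$} is defined in the same way, with the index $l$ left out.

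All other generators have $e_0$-weight one. So $1$ is the only monomial of weight zero, and a monomial of $e_0$-weight one contains exactly one of these other generators.

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $j=r+1$]
This model is a variant of the one in \cite{BR14}. Take $x_i,y_i$ for $1\le i\le r$, and a generator $z$ of type $(1,0)$ and weight $e_0$. Add generators $a_0,\dots,a_{r-1}$ of weight $e_0$, and $c_i$ of weight $e_0-e_i$ for $1\le i\le r$, all of type $(0,1)$. The nonzero differentials are
\[
da_0=x_1c_1,\qquad da_i=y_ic_i+x_{i+1}c_{i+1}\quad(1\le i<r).
\]
Put $\chi=e_0+\dots+e_r$ and $p_0=r+1$. The space $W^{r+1}$ is spanned by the $z\epsilon$ and $a_i\epsilon$, with $\epsilon$ a word. The rest of $W$ lies in degree $r+2$ and is spanned by the $c_ix_iy_i\epsilon$, with $\epsilon$ a word omitting $i$. This proves (a).

Up to sign, $c_ix_iy_i\epsilon$ equals $\partial(a_{i-1}y_i\epsilon)$, and for $i<r$ it also equals $\db(a_ix_i\epsilon)$. It occurs in the differential of no other monomial. So the Dolbeault cohomology of $W$ in degree $r+2$ and holomorphic degree at least $r$ is spanned by the nonzero class of
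\[
v=c_ry_rx_1\cdots x_r.
\]
The monomials $g_i=a_ix_1\cdots x_iy_{i+1}\cdots y_r$, for $0\le i<r$, satisfy
\[
\db g_0=0,\qquad\partial g_{i-1}=\pm\db g_i\quad(1\le i<r),\qquad\partial g_{r-1}=\pm v.
\]
Together with the $\partial g_i$, they span a direct summand of $W$ with one arrow $0\to r$. This proves (b).

Let $\phi x_i=ty_i$ and $\phi z=\sum_{i=0}^{r-1}t^{i+1}a_i$. Then $i_\omega x_i=0$, and \eqref{eq:rule} telescopes to $i_\omega z=-t^{r+1}y_rc_r$. Hence $i_{\omega_0}(zx_1\cdots x_r)=\pm v$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} for $0\le j\le r$]
Put $s=r+1$ and $m=j+1$, so that $s\geq2$ and $1\le m\le s$. Take $x_i,y_i$ for $1\le i\le s$, and the following further generators:
\[
\begin{array}{c|c|c|c}
\text{generator}&\text{range}&\text{type}&\text{weight}\\\hline
u_i&m\le i\le s&(1,0)&e_0+e_i\\
z_i&m<i\le s&(1,0)&e_0\\
f_i&m\le i<s&(1,0)&e_0+e_s-e_i\\
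a_i&1\le i<m&(0,1)&e_0+e_m\\
b_i&1\le i<m&(0,1)&e_0+e_i\\
c_i&1\le i\le m&(0,1)&e_0+e_m-e_i
\end{array}
\]
The nonzero differentials are
\[
da_i=y_ic_i+x_{i+1}c_{i+1},\qquad db_i=y_ic_m,\qquad du_i=P_i+Q_i,
\]
where
\[
P_m=x_1c_1,\quad P_i=x_iz_i\ \ (i>m),\qquad
Q_i=y_iz_{i+1}\ \ (i<s),\quad Q_s=\sum_{l=m}^{s-1}y_lf_l.
\]
Put $\chi=e_0+\dots+e_s$ and $p_0=m$. The space $W^s$ is spanned by the $u_i\epsilon$ and $b_i\epsilon$ with $\epsilon$ omitting $i$, and the $a_i\epsilon$ with $\epsilon$ omitting $m$. All other monomials of $W$ have degree $s+1$. So (a) holds.

\smallskip\noindent
\textbf{Step 1: nonzero classes.} If a word $\epsilon$ contains $x_1\cdots x_{m-1}$, then $c_m\epsilon$ is not $\db$-exact. For $m>1$, this monomial does not occur in $\db$ of any monomial. For $m=1$, a primitive would have to involve $u_1$. Its image under $\db$ would then contain terms in $z_2$ that nothing else can cancel.

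\smallskip\noindent
\textbf{Step 2: removable forms.} Call a form in $W^{s+1}$ of holomorphic degree $l$ \emph{removable} if it equals $d\beta$, where $\beta\in F^lW^s$ involves no $u_i$. For $1\le i\le m$ and a word $\epsilon$ omitting $m$, put $T_i(\epsilon)=x_ic_i\epsilon$. We claim that $T_i(\epsilon)$ is removable unless $\epsilon$ contains $x_1\cdots x_{i-1}y_i\cdots y_{m-1}$.

We use descending induction on $i$. For $i=m$, the word contains some $y_l$ with $l<m$, and the relation $db_l=y_lc_m$ applies. Let $i<m$. If $\epsilon$ contains $x_i$, then $T_i(\epsilon)=0$. Otherwise let $\epsilon'$ be obtained from $\epsilon$ by changing $y_i$ to $x_i$. Then
\begin{equation}\label{eq:step}
d(a_i\epsilon')=\pm T_i(\epsilon)+T_{i+1}(\epsilon').
\end{equation}
The form $a_i\epsilon'$ has the holomorphic degree of $T_i(\epsilon)$. The last term has holomorphic degree one higher, and is removable by induction. This proves the claim.

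\smallskip\noindent
\textbf{Step 3: there is exactly one arrow.} Let $K=\ker\db\cap W^s$. This is the $E_1$-term in degree $s$. Let $K_0\subset K$ consist of the elements that do not involve $u_s$, and let $\alpha\in K_0$ have pure type. The terms of $\db\alpha$ in the $z_{i+1}$ show that $\alpha$ involves no $u_i$ at all. The terms in $c_i$ with $i<m$ then show that $a_i\epsilon$ can occur in $\alpha$ only if $\epsilon$ contains $y_i$. For such a word, $\partial(a_i\epsilon)=T_{i+1}(\epsilon)$ is removable by Step 2. Also $\partial b_i=0$. Hence $\partial\alpha$ is removable, and all differentials vanish on $K_0$.

The terms in the $f_l$ show that the $u_s$-part of an element of $K$ is a combination of the monomials $u_s\eta\,y_m\cdots y_{s-1}$, where $\eta$ is a word in the indices $1,\dots,m-1$. With suitable signs, the form
\[
U(\eta)=\sum_{i=m}^s\pm\,u_i\,\eta\,y_m\cdots y_{i-1}\,x_{i+1}\cdots x_s
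\]
satisfies $dU(\eta)=T_1(\eta\,x_{m+1}\cdots x_s)$. Indeed, the term coming from $Q_s$ is zero, and the term from $P_i$ cancels the term from $Q_{i-1}$ for $i>m$. The summand with $i=s$ has the lowest holomorphic degree.

If $\eta\ne y_1\cdots y_{m-1}$, then $dU(\eta)$ is removable. So $u_s\eta\,y_m\cdots y_{s-1}$ is the $u_s$-part of the lowest component of a $d$-closed form. It follows that the classes on which all differentials vanish have codimension at most one in $K$, and include all classes of holomorphic degree different from $1$. By \eqref{eq:Z}, the complex $W$ has at most one arrow, and any arrow starts at $1$.

If $\eta=y_1\cdots y_{m-1}$, repeated use of \eqref{eq:step} corrects $U(\eta)$ to a primitive of $\pm c_mx_1\cdots x_s$. This form is thus $d$-exact, and by Step 1 it has a nonzero Dolbeault class. So some arrow ends at $s$. Therefore $W$ has exactly one arrow, namely $1\to s$. Since $1=p_0-j$ and $s=1+r$, this proves (b).

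\smallskip\noindent
\textbf{Step 4: the obstruction.} Define
\[
\phi x_i=ty_i,\qquad\phi u_m=\sum_{i=1}^{m-1}t^ia_i,\qquad\phi z_i=-t^{i-1}c_m,
\]
and let $\phi$ vanish on the other generators of type $(1,0)$. Then \eqref{eq:rule} is zero for $v=x_i,z_i,f_i$. For $v=u_i$, the term $P_i$, together with $d\phi u_m$ when $i=m$, contributes $-t^iy_ic_m$. The term $Q_i$ contributes $t^iy_ic_m$ for $i<s$, and zero for $i=s$. Hence
\[
i_\omega u_i=0\quad(i<s),\qquad i_\omega u_s=-t^{r+1}y_sc_m,
\]
and $\phi$ is an $r$-th order deformation. The form $\alpha=u_sx_1\cdots x_{m-1}y_m\cdots y_{s-1}$ is $\db$-closed of type $(m,s-m)$, and
\[
i_{\omega_0}\alpha=\pm c_mx_1\cdots x_{m-1}y_m\cdots y_s.
\]
This is not $\db$-exact, by Step 1. So (c) holds, and Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\subsection{Examples in bidegree $(n,0)$}

We end with the examples concerning Theorem~\ref{thm:WXCY} and Corollary~\ref{cor:three}.

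\begin{prop}
For every $r\ge1$ there is an obstructed compact complex manifold with trivial canonical bundle, of some dimension $n$, on which $d_r^{n-r-1,r+1}$ is the only nonzero differential landing in bidegree $(n,1)$ or $(n-1,2)$.
\end{prop}

\begin{proof}
Let $V$ and $W$ be as in the case $j=r+1$ above, and let $X=X_4(V)$, with volume form $\Omega$. A monomial of type $(n,1)$ or $(n-1,2)$ differs from $\Omega$ in at most three tensor factors. If it belongs to \eqref{eq:model}, it therefore lies in the summand containing $\Omega$. This summand is
\[
\Lambda(\theta,\bar\theta)\otimes W^{\otimes4}\otimes\overline{W'}^{\,\otimes4},
\]
where $W'$ is spanned by the monomials of $\Lambda V$ complementary to those of $W$.

The wedge product identifies $W'$ with the dual double complex of $W$. We saw that $\partial\colon W^{r+1}\to W^{r+2}$ is onto. So the Dolbeault cohomology of $\overline{W'}$ lies in a single total degree, and $\overline{W'}$ has no arrows. Every arrow of $W$ lands in antiholomorphic degree at least two. Exactly one lands in antiholomorphic degree two, and its length is $r$. In each of $W$ and $\overline{W'}$, the only monomial of antiholomorphic degree zero is the corresponding factor of $\Omega$.

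The K\"unneth formula on each page now shows that no differential lands in bidegree $(n,1)$, and that only $d_r$, with rank four, lands in bidegree $(n-1,2)$. For the deformation constructed above, the obstruction sends $[\Omega]$ to a sum of four independent classes. So $X$ is obstructed.
\end{proof}

\begin{ex}\label{ex:three}
Let $Y=\C^2/\Z[\sqrt{-1}]^2$, and let $\gamma\in SL_2(\Z[\sqrt{-1}])$ have nonreal trace. Its eigenvalues $\lambda^{\pm1}$ are not real and do not have modulus one, so $\lambda\notin\bar\lambda^\Z$. Let $x_\pm$ be holomorphic one-forms with $\gamma^*x_\pm=\lambda^{\pm1}x_\pm$. Apply Lemma~\ref{lem:susp} with $\tau=\bar\lambda$. We obtain a solvmanifold $X$ of Nakamura type, with volume form $\theta x_+x_-$. Its Dolbeault cohomology is computed by
\[
\Lambda(\theta,\bar\theta,c_+,c_-)\otimes\langle1,x_+x_-\rangle,\qquad c_\pm=\zeta^{\mp1}\bar x_\pm.
\]
On this complex $\db=0$ and $\partial c_\pm=\mp\theta c_\pm$. Hence $h^{2,1}=3$ and $b_3=4$. The only nonzero differential in degree three is $d_1^{2,1}$, of rank two.

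The first order deformations are $\phi=\beta\otimes\zeta\partial_\zeta$, with $\beta=t_0\bar\theta+t_+c_++t_-c_-$. By \eqref{eq:rule},
\[
i_\omega\theta=\beta\,(t_+c_+-t_-c_-)=t_0t_+\,\bar\theta c_+-t_0t_-\,\bar\theta c_--2t_+t_-\,c_+c_-.
\]
So the Kuranishi ideal contains elements with initial terms $t_0t_+$, $t_0t_-$ and $t_+t_-$. Thus $X$ is obstructed and $\dim\Kur(X)\le1$. Corollary~\ref{cor:three} now gives $\dim\Kur(X)=1=b_3/2-1$.
\end{ex}

\begin{thebibliography}{ACRT18}

\bibitem[ACRT18]{ACRT18} B.~Anthes, A.~Cattaneo, S.~Rollenske and A.~Tomassini, \emph{$\partial\bar\partial$-complex symplectic and Calabi--Yau manifolds: Albanese map, deformations and period maps}, Ann. Global Anal. Geom. 54 (2018); arXiv:1711.05107.

\bibitem[Bar94]{Bar94} S.~Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. 21 (1994).

\bibitem[BR14]{BR14} L.~Bigalke and S.~Rollenske, \emph{Erratum to: The Fr\"olicher spectral sequence can be arbitrarily non-degenerate}, Math. Ann. 358 (2014); arXiv:0709.0481.

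\bibitem[Cle05]{Cle05} H.~Clemens, \emph{Geometry of formal Kuranishi theory}, Adv. Math. 198 (2005).

\bibitem[CF01]{CF01} S.~Console and A.~Fino, \emph{Dolbeault cohomology of compact nilmanifolds}, Transform. Groups 6 (2001).

\bibitem[Cra04]{Cra04} M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[FM06]{FM06} D.~Fiorenza and M.~Manetti, \emph{$L_\infty$ algebras, Cartan homotopies and period maps}, arXiv:math/0605297.

\bibitem[Got04]{Got04} R.~Goto, \emph{Moduli spaces of topological calibrations, Calabi--Yau, hyperK\"ahler, $G_2$ and $Spin(7)$ structures}, Internat. J. Math. 15 (2004); arXiv:math/0112197.

\bibitem[KKP08]{KKP08} L.~Katzarkov, M.~Kontsevich and T.~Pantev, \emph{Hodge theoretic aspects of mirror symmetry}, Proc. Sympos. Pure Math. 78, Amer. Math. Soc., 2008.

\bibitem[Kur65]{Kur65} M.~Kuranishi, \emph{New proof for the existence of locally complete families of complex structures}, Proc. Conf. Complex Analysis (Minneapolis, 1964), Springer, 1965.

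\bibitem[LRY15]{LRY15} K.~Liu, S.~Rao and X.~Yang, \emph{Quasi-isometry and deformations of Calabi--Yau manifolds}, Invent. Math. 199 (2015).

\bibitem[Man04]{Man04} M.~Manetti, \emph{Cohomological constraint on deformations of compact K\"ahler manifolds}, Adv. Math. 186 (2004).

\bibitem[Man22]{Man22} M.~Manetti, \emph{Lie methods in deformation theory}, Springer, 2022.

\bibitem[Mla26]{Mla26} B.~Mladenov, \emph{Deformations of cohomology classes and spectral sequences}, arXiv:2610.32593.

\bibitem[Nak75]{Nak75} I.~Nakamura, \emph{Complex parallelisable manifolds and their small deformations}, J. Differential Geom. 10 (1975).

\bibitem[Pop19]{Pop19} D.~Popovici, \emph{Holomorphic deformations of balanced Calabi--Yau $\partial\bar\partial$-manifolds}, Ann. Inst. Fourier 69 (2019); arXiv:1304.0331.

\bibitem[Ste21]{Ste21} J.~Stelzig, \emph{On the structure of double complexes}, J. London Math. Soc. 104 (2021); arXiv:1812.00865.

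\bibitem[Tia87]{Tia87} G.~Tian, \emph{Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric}, Mathematical aspects of string theory, World Scientific, 1987.

\bibitem[Tod89]{Tod89} A.~Todorov, \emph{The Weil--Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi--Yau) manifolds I}, Comm. Math. Phys. 126 (1989).

\bibitem[WX25]{WX25} X.~Wan and W.~Xia, \emph{Obstructions of deforming complex structures and cohomology contractions}, arXiv:2512.02446.

\bibitem[Zha26]{Zha26} R.~Zhang, \emph{The Kuranishi space of joint deformations of Calabi--Yau manifolds and holomorphic vector bundles}, with an appendix joint with H.~Kasuya, arXiv:2610.08776.

\end{thebibliography}

\end{document}
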